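\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,enumitem,tikz-cd}
\usepackage[pdfusetitle,unicode]{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareFontFamily{T1}{cbgreek}{}
\DeclareFontShape{T1}{cbgreek}{m}{n}{<-> grmn1000}{}
\DeclareSymbolFont{quadratics}{T1}{cbgreek}{m}{n}
\DeclareMathSymbol{\Qoppa}{\mathord}{quadratics}{21}

\let\scr=\mathcal
\def\Z{\mathbb Z}\def\A{\mathbb A}\def\P{\mathbb P}\def\V{\mathbb V}\def\E{\mathbb E}
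\def\1{\mathbf 1}\def\ph{\mathord-}
\def\cl{\mathrm c}\def\q{\mathrm q}\def\s{\mathrm s}\def\D{\mathrm D}
\def\hC{{\mathrm{hC}_2}}\def\tC{{\mathrm{tC}_2}}
\def\K{\mathrm K}\def\GW{\mathrm{GW}}\def\L{\mathrm L}
\def\KO{\mathrm{KO}}\def\KW{\mathrm{KW}}\def\KGL{\mathrm{KGL}}\def\KQ{\mathrm{KQ}}
\def\MGL{\mathrm{MGL}}\def\MML{\mathrm{MML}}\def\MSL{\mathrm{MSL}}\def\MSp{\mathrm{MSp}}
\def\MS{\mathrm{MS}}\def\Sm{\mathrm{Sm}}\def\Sp{\mathrm{Sp}}\def\Catp{\mathrm{Cat}^{\mathrm p}}
\def\Perf{\mathrm{Perf}}\def\QCoh{\mathrm{QCoh}}\def\Vect{\mathrm{Vect}}\def\Pic{\mathrm{Pic}}
\def\Pn{\mathrm{Pn}}\def\Th{\mathrm{Th}}\def\Map{\mathrm{Map}}\def\map{\mathrm{map}}
\def\RG{\mathrm R\Gamma}\def\op{\mathrm{op}}\def\gp{\mathrm{gp}}\def\LA{\L_{\A^1}}
\def\sdet{\operatorname{det}^\dagger}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
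\DeclareMathOperator*{\colim}{colim}

\title{Graded periodicity and the motivic spectrum KO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoyois and Land proved that the Grothendieck--Witt theory of classical symmetric forms on derived algebraic spaces is represented by a motivic $\E_\infty$-ring spectrum $\KO$. They also determined its Thom twists, its Hopf and Bott fracture squares and its $\A^1$-localization, and gave it a metalinear orientation. We give a short proof of this theorem. We build $\KO$ by periodicity, as one builds $\KGL$, and the geometric input is one computation for projective space and its blowup at a point. The $\A^1$-localization is found with Jouanolou's device, in place of a formula for relative L-theory.

We also show that the orientations of $\KO$ and $\KGL$ agree only up to the square root of the determinant, and that this twist cannot be removed.
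\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Hoyois and Land \cite[Theorem 1.4]{HL}. That theorem places the Grothendieck--Witt theory of derived schemes in the category $\MS$ of non-$\A^1$-invariant motivic spectra of Annala, Hoyois, and Iwasa \cite{AI,AHI}, with no assumption on the prime $2$.

We work with the Poincar\'e categories of Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus, and Steimle \cite{I,II,IV}. A shifted line bundle $\scr L$ on a qcqs derived algebraic space $X$ determines three Poincar\'e structures on $\Perf(X)$, called \emph{quadratic}, \emph{classical}, and \emph{symmetric}:
\[
\Qoppa^\q_{\scr L}(P)=\map(P\otimes P,\scr L)_\hC\ \to\
\Qoppa^\cl_{\scr L}(P)=\map(\Sym^2P,\scr L)\ \to\
\Qoppa^\s_{\scr L}(P)=\map(P\otimes P,\scr L)^\hC.
\]
For a functor $\scr F$ on Poincar\'e categories and $*\in\{\q,\cl,\s\}$, we put $\scr F^*_{\scr L}(X)=\scr F(\Perf(X),\Qoppa^*_{\scr L})$.

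Our proof differs from that of \cite{HL} in five places.
\begin{enumerate}[label=(\alph*)]
\item Nisnevich descent follows from the compatibility of $\Gamma^2$ with base change and filtered colimits. We need neither the genuine Poincar\'e structures nor \'etale base change for the Tate construction.
\item Once it is graded by all twists $\scr L$, the theory $\GW^\cl$ is periodic with respect to the Thom class of the trivial line bundle. The usual construction of $\KGL$ then produces $\KO$, and the Thom isomorphism in any rank follows from rank one. This replaces the adjunction between motivic spectra and localizing invariants.
\item One computation (Proposition~\ref{prop:main}) gives this periodicity, blowup excision, and the $\eta$-periodicity of L-theory. We do not need the general projective bundle formula, Grothendieck duality, or the identification of $\eta$ with the boundary map of the Wood sequence.
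\item The Bott completion is computed with the two tools already needed for base change, namely group completion and Bass delooping. No further surgery estimate is used.
\item The $\A^1$-localization comes from the fact that alternating forms on an affine scheme have quadratic refinements. This replaces the relative L-theory formula of Harpaz, Nikolaus, and Shah.
\end{enumerate}

\begin{remark}[Earlier work]
No result of \cite{HL} is used below, but several of its ideas are. These are the description of $\Qoppa^\cl$ by $\Sym^2$, the strategy for base change, the Thom classes and the idea of carrying them through the zigzags of \cite[\S3]{AHI}, and the formal part of the argument for the Hopf square. That square has $\A^1$-invariant antecedents in \cite{Ana,Heard}. The periodic construction of $\KGL$ is taken from \cite[\S3]{cdh} and \cite[\S5.2]{AI}. Isotropic subcategories spanned by line bundles are used to study projective spaces in \cite{Walter}, \cite[\S6.1]{CHN}, and \cite[\S4]{HL}. Step (e) is close in spirit to Panin and Walter's use of the symplectic bundle on $\mathrm{HP}^1$ \cite{PW}.

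Hoyois and Land prove more than their main theorem, for instance about spectral schemes and Azumaya twists. We do not address those results.
\end{remark}

\begin{remark}[Compatibility of the orientations]
In \cite{HL}, the map $\MML\to\KO$ is said to be compatible with $\MGL\to\KGL$. The last diagram of \cite[\S9]{HL} suggests reading this as the commutativity of the square formed with the forgetful map $\MML\to\MGL$. In that reading the assertion is false, whichever orientations are chosen (Remark~\ref{rmk:twist}). Part (iv) below gives the correct compatibility. This is our only departure from the original statement.
\end{remark}

We can now state the theorem. We use the same symbol for an object of $\MS_\Z$ and for its pullbacks.

\begin{theorem}[Hoyois--Land]\label{thm:intro}
There exists $\KO\in\mathrm{CAlg}(\MS_\Z)$ for which the following hold, where $S$ is any derived algebraic space.
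\begin{enumerate}
\item \textnormal{(Representability)} If $X$ is a qcqs derived algebraic space and $\xi\in\K(X)$ has shifted determinant $\sdet\xi$, then, naturally in $(X,\xi)$,
\[
\map_{\MS_X}(\1_X,\Sigma^\xi\KO)\simeq\GW^\cl_{\sdet\xi}(X).
\]
Thus $\KO$ represents $\GW^\cl_{\scr O[n]}$ in weight $n\in\Z$. In weights $0$, $2$, and $4$, this is the Grothendieck--Witt theory of classical symmetric, alternating, and quadratic forms.
\item \textnormal{(Hopf fracture square)} If $\eta$ is the Hopf map, then in $\MS_S$
\[
\KO[\eta^{-1}]\simeq\KW,\qquad \KO^\wedge_\eta\simeq\KGL^\hC,\qquad \KO^\wedge_\eta[\eta^{-1}]\simeq\KGL^\tC.
\]
Here $\KW$ and $\KGL$ represent $\L^\cl$ and $\K$ in the sense of \textnormal{(i)}.
\item \textnormal{(Bott fracture square)} The class $\beta^4$ in $\KGL$ lifts canonically to a nonunit of $\KO$. In $\MS_S$, the fiber of $\KO\to\KO^\wedge_\beta$ represents $\GW^\q$. If $S$ is bounded, then $\KO[\beta^{-1}]$ represents $\GW^\s$ and $\KO^\wedge_\beta[\beta^{-1}]$ represents $\L^{\mathrm n}=\L^\s/\L^\q$.
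\item \textnormal{(Metalinear orientation)} Let $\MSp\to\MSL\to\MML\to\MGL$ be the usual $\E_\infty$-maps of Thom spectra. There is a canonical commutative diagram of $\E_\infty$-rings
\[
\begin{tikzcd}
\MSL\ar{r}\ar{d}&\MML\ar{r}\ar{d}&\KO\ar{d}\\
\MGL\ar{r}&\MGL\otimes\Sigma^\infty_{\P^1}\Pic_+\ar{r}&\KGL\rlap.
\end{tikzcd}
\]
The middle vertical map records the square root of the determinant, and the lower composite is the orientation of $\KGL$ by Koszul classes.
\item \textnormal{($\A^1$-localization)} Over $S$, the spectrum $\LA\KO$ represents $\LA\GW^\s$ and is the spectrum $\KQ$ of Calm\`es, Harpaz, and Nardin \cite{CHN}. If $S$ is regular of finite Krull dimension, then $\LA\KO\simeq\KO[\beta^{-1}]$.
\end{enumerate}
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:descent} proves Nisnevich descent, and Section~\ref{sec:geometry} contains the geometric computation. We construct $\KO$ in Section~\ref{sec:KO} and show in Section~\ref{sec:BC} that it is compatible with base change. Parts (i) and (iv) of the theorem are proved in Section~\ref{sec:Thom}, parts (ii) and (iii) in Section~\ref{sec:fracture}, and part (v) in Section~\ref{sec:A1}. Results from the literature are stated in the section that first needs them.

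\subsection*{Conventions and notation}
\begin{itemize}
\item Categories are $\infty$-categories. Mapping anima are written $\Map$ and mapping spectra $\map$. Degrees are homological.
\item The functors $\K$, $\GW$, and $\L$ are the Karoubi-localizing ones.
\item A \emph{space} is a derived algebraic space, assumed decent as in \cite{HL}. It is \emph{bounded} if its structure sheaf is locally truncated. The categories $\MS_S$ satisfy Nisnevich descent in $S$, and all our constructions commute with \'etale base change. We therefore assume from now on that all spaces are qcqs, including the objects of $\Sm_S$.
\item $\Vect(X)$, $\Pic(X)$, and $\Pic^\dagger(X)$ are the anima of vector bundles, line bundles, and shifted line bundles. For $\scr E$ of rank $r$, we put $\sdet\scr E=\Lambda^r\scr E[r]$, $\V(\scr E)=\Spec\Sym\scr E$, and $\P(\scr E)=\operatorname{Proj}\Sym\scr E$.
\item We freely use the basic properties of perfect complexes on qcqs spaces \cite{SAG,Khan}: $\QCoh=\mathrm{Ind}(\Perf)$, localization and \'etale excision, the K\"unneth formula, and the Beilinson decomposition of a projective bundle. We also use the projective bundle and blowup formulas for $\K$-theory.
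\end{itemize}

\section{Nisnevich descent for classical forms}\label{sec:descent}

We begin with the facts about Poincar\'e categories that we use.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The category $\Catp$ of Poincar\'e categories is symmetric monoidal, and its unit corepresents the anima $\Pn$ of Poincar\'e objects. Let $\scr C^\q$ denote $\scr C$ with the quadratic structure attached to its duality. The map $\scr C^\q\to\scr C$ is obtained by tensoring $\scr C$ with the corresponding map for the unit \cite[\S\S4.1, 5.1, 5.2]{I}.
\item\label{P2} A sequence $(\scr A,\Qoppa')\to(\scr C,\Qoppa)\xrightarrow{p}(\scr D,\Qoppa'')$ is Poincar\'e--Karoubi if and only if the underlying sequence is Karoubi, $\Qoppa'$ is the restriction of $\Qoppa$, and $\Qoppa''$ is the left Kan extension $p_!\Qoppa$. Every thick subcategory $\scr A$ stable under the duality gives such a sequence, with $\scr D=\scr C/\scr A$ \cite[\S1]{II}. The functor $(\ph)^\q$ preserves these sequences, because $p_!$ commutes with taking linear and bilinear parts \cite[\S1.4]{I}.
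\end{enumerate}
A functor $\scr F\colon\Catp\to\Sp$ is \emph{localizing} if it takes these sequences to fiber sequences. We call it a \emph{bordism invariant} if it also vanishes on hyperbolic categories. Both properties pass from $\scr F$ to $\scr F((\ph)^\q)$. Hence results about $\Qoppa^\cl$ that hold for all such $\scr F$ also hold for $\Qoppa^\q$.
\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} Let $(\scr C,\Qoppa)$ have duality $\D$ and a semiorthogonal decomposition $\langle\D\scr I,\scr C_0,\scr I\rangle$, with no maps from right to left. If $\D\scr C_0=\scr C_0$ and $\Qoppa|_{\scr I}=0$, then every bordism invariant inverts $(\scr C_0,\Qoppa)\to(\scr C,\Qoppa)$. Indeed, $\scr I$ is isotropic with homology $\scr C_0$, so this is a case of \cite[Theorem 3.2.10]{II}.
\item\label{P4} There is a cartesian square of lax symmetric monoidal localizing functors
\[
\begin{tikzcd}
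\GW\ar{r}\ar{d}&\K^\hC\ar{d}\\
\L\ar{r}&\K^\tC
\end{tikzcd}
\]
whose lower terms are bordism invariants. Moreover, $\GW$ preserves filtered colimits \cite{IV}.
\end{enumerate}

\begin{construction}[Classical forms]\label{cst:forms}
Let $A$ be an animated ring. Restriction to finitely generated projective modules identifies the $2$-excisive endofunctors of $\mathrm{Mod}_A$ that preserve filtered colimits with the functors of degree $\leq2$ \cite[Theorem 2.19]{BGMN}, \cite[Theorem 3.36]{BM}. In this way $\Sym^2$, $\Lambda^2$, and $\Gamma^2$ extend to all quasi-coherent sheaves. The extensions preserve perfect complexes, commute with base change, and satisfy
\begin{equation}\label{eqn:decalage}
\Sym^2(P[1])\simeq\Lambda^2(P)[2],\qquad\Sym^2(P[2])\simeq\Gamma^2(P)[4]
\end{equation}
\cite[\S25.2]{SAG}. The same equivalence, applied in several variables, extends the lax symmetric monoidal structure of $\Gamma^2$ and the monoidal transformation $\Gamma^2(M)\to(M\otimes M)^\hC$. It also gives $\Sym^2(P)^\vee\simeq\Gamma^2(P^\vee)$ for perfect $P$, and $\Sym^2(P\otimes N)\simeq\Sym^2(P)\otimes N^2$ for line bundles $N$. In particular,
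\begin{equation}\label{eqn:Gamma}
\Qoppa^\cl_{\scr L}(P)=\RG(X,\Gamma^2(P^\vee)\otimes\scr L).
\end{equation}
Thus $(X,\scr L)\mapsto(\Perf(X),\Qoppa^\cl_{\scr L})$ is lax symmetric monoidal for external products, and $\Qoppa^\cl\to\Qoppa^\s$ is a monoidal transformation.
\end{construction}

\begin{remark}
The structure $\Qoppa^\cl_{\scr L}$ has a second description in \cite[\S3]{HL}: its linear part is Kan extended from $\tau_{\geq\deg\scr L}\scr L^\tC$ on smooth $\Z$-algebras. The two descriptions agree. Over an affine, the linear part of \eqref{eqn:Gamma} is represented by $\cofib(\scr L_\hC\to\scr L)$. This is the stated truncation on smooth $\Z$-algebras, commutes with sifted colimits of rings, and satisfies Nisnevich descent. We will not use the second description.
\end{remark}

\begin{proposition}[Nisnevich descent]\label{prop:descent}
Let $\scr F$ be localizing and let $\scr L\in\Pic^\dagger(X)$. Then $\scr F^\cl_{\scr L}$ sends Nisnevich squares over $X$ to cartesian squares.
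\end{proposition}

\begin{proof}
Let $j\colon U\to X$ be a quasi-compact open immersion with complement $Z$. We claim that $\Gamma^2(j_*M)\to j_*\Gamma^2(M)$ is an isomorphism for all $M\in\QCoh(U)$. It is one over $U$, so it suffices to show that its source lies in the image of $j_*$. \'Etale-locally, $Z$ is the support of a derived zero locus $i\colon Z'\to X$ of finitely many functions, and the image of $j_*$ is the kernel of $i^*$. The claim follows from
\[
i^*\Gamma^2(j_*M)=\Gamma^2(i^*j_*M)=0.
\]

By \eqref{eqn:Gamma}, the left Kan extension of $\Qoppa^\cl_{\scr L}$ along $j^*$ sends $Q\in\Perf(U)$ to the filtered colimit
\[
\colim_{M\in\Perf(X)_{/j_*Q^\vee}}\RG(X,\Gamma^2(M)\otimes\scr L)=\RG(X,\Gamma^2(j_*Q^\vee)\otimes\scr L)=\RG(U,\Gamma^2(Q^\vee)\otimes\scr L).
\]
By \ref{P2}, the fiber of $\scr F^\cl_{\scr L}(X)\to\scr F^\cl_{\scr L}(U)$ is therefore $\scr F(\Perf(X\text{ on }Z),\Qoppa^\cl_{\scr L})$.

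An \'etale map $X'\to X$ that is an isomorphism over $Z$ identifies the quasi-coherent sheaves supported on $Z$ and preserves their global sections. If $P$ is supported on $Z$, then so is $\Gamma^2(P^\vee)$. Hence $\Perf(X\text{ on }Z)\to\Perf(X'\text{ on }Z)$ is an isomorphism of Poincar\'e categories, and the two fibers agree.
\end{proof}

\section{Projective space and its blowup}\label{sec:geometry}

\begin{construction}[Thom forms]\label{cst:theta}
Let $S$ be a smooth affine $\Z$-scheme and let $\scr E\in\Vect(S)$ have rank $r$. Let $Y$ be a smooth separated $S$-scheme containing $\V(\scr E)$ as an open subscheme, and let $e\colon S\to Y$ be the zero section. Write $\omega$ for the pullback of $\sdet\scr E$ to $Y$.

Since $e$ is a regular immersion of codimension $r$, the local cohomology of $\omega$ along $e$ is concentrated in degree $0$. So if $M$ is connective and supported on $e(S)$, then $\Map(M,\omega)$ is a set and depends only on $\pi_0M$. It follows that classical forms on $e_*\scr O$, pairings $e_*\scr O\otimes e_*\scr O\to\omega$, and maps $e_*\scr O\to\omega$ all form the same \emph{set}, which can be computed on $\V(\scr E)$.

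Let $\theta_{\scr E}$ be the form given by projecting the Koszul resolution of $e_*\scr O$ onto its top term $\Lambda^r\scr E[r]$. It is nondegenerate because the pairings $\Lambda^i\scr E\otimes\Lambda^{r-i}\scr E\to\Lambda^r\scr E$ are perfect. It is natural in $(S,\scr E)$. Since the Koszul complex of a sum is the tensor product of the Koszul complexes, we have $\theta_{\scr E}\boxtimes\theta_{\scr E'}=\theta_{\scr E\oplus\scr E'}$.
\end{construction}

Let $n\geq1$. Blowing up a $\Z$-point on the hyperplane at infinity of $\P^n$ gives a square
\begin{equation}\label{eqn:blowup}
\begin{tikzcd}
\P^{n-1}\ar{r}\ar{d}&B\ar{d}\\
\Spec\Z\ar{r}&\P^n\rlap.
\end{tikzcd}
\end{equation}
Projection from the point identifies $B$ with $\P(\scr O(1)\oplus\scr O)$ over $\P^{n-1}$, and the exceptional divisor is a section. Both $\P^n$ and $B$ contain $\A^n$. So both carry the $\scr O[n]$-valued Poincar\'e object $\theta=(\scr O_x,\theta_{\scr O^n})$, where $x$ is the origin.

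\begin{proposition}\label{prop:main}
Let $f\colon Y\to W$ be either $\P^n\to\Spec\Z$ or $B\to\P^{n-1}$. For every bordism invariant $\scr F$, every space $X$, and every $\scr L\in\Pic^\dagger(X)$, the following map is an isomorphism:
\begin{alignat*}{2}
f^*\colon{}&\scr F^\cl_{\scr L[n]}(X\times W)\to\scr F^\cl_{\scr L[n]}(X\times Y)&\quad&\text{if $n$ is even,}\\
(f^*,\ph\boxtimes\theta)\colon{}&\scr F^\cl_{\scr L[n]}(X\times W)\oplus\scr F^\cl_{\scr L}(X)\to\scr F^\cl_{\scr L[n]}(X\times Y)&&\text{if $n$ is odd.}
\end{alignat*}
\end{proposition}

\begin{proof}
Put $a=\lfloor n/2\rfloor$ and $c=\lceil n/2\rceil$. On $\P^n$, let $N_j=\scr O(j)$. On $B$, let $H$ and $h$ be the pullbacks of $\scr O(1)$ from $\P^n$ and from $\P^{n-1}$, and let $N_j=Hh^{j-1}$. In both cases, the following hold for $1\leq i,j\leq c$:
\begin{enumerate}[label=(\alph*)]
\item $f_*\scr O=\scr O$, $\RG(Y,\scr O)=\Z$, and $f_*N_j^{-1}=0$.
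\item $\RG(Y,N_iN_j^{-1})=0$ if $i<j$.
\item $\RG(Y,N_i^{-1}N_j^{-1})$ is $0$ if $i+j\leq n$, and is $\Z[-n]$ if $i+j=n+1$.
\item $\Perf(Y)$ is generated by $f^*\Perf(W)$, the bundles $N_1,\dots,N_c$, and the bundles $N_1^{-1},\dots,N_a^{-1}$.
\end{enumerate}
For $\P^n$, these are the cohomology of line bundles and Beilinson's theorem. For $B$, statements (a)--(c) follow from $f_*\scr O=\scr O$, $f_*H^{-1}=0$, and $f_*H^{-2}=\scr O(-1)[-1]$. For (d), note that $\Perf(B)$ is generated by $f^*\Perf(W)$ and any $n$ consecutive $N_j$. The twisted Euler sequences
\[
0\to N_j^{-1}\to h^{1-j}\oplus h^{-j}\to N_{1-j}\to0
\]
show that the objects listed in (d) generate $N_{1-a},\dots,N_c$.

Equip $\scr C=\Perf(X\times Y)$ with $\Qoppa=\Qoppa^\cl_{\scr L[n]}$, and let $\D$ be its duality. For $P\in\Perf(X)$ and a line bundle $N$ on $Y$, the product of forms is an isomorphism
\begin{equation}\label{eqn:kunneth}
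\Qoppa^\cl_{\scr L}(P)\otimes_\Z\RG(Y,N^{-2})[n]\simeq\Qoppa(P\boxtimes N).
\end{equation}
By (a), $f^*$ is fully faithful. As it commutes with $\Sym^2$, it identifies $(\Perf(X\times W),\Qoppa^\cl_{\scr L[n]})$ with a Poincar\'e subcategory $\scr C_0\subset\scr C$. Let $\scr I$ be the thick subcategory generated by the $P\boxtimes N_j$ with $1\leq j\leq a$. By (a), (c), and duality, the subcategories $\D\scr I,\scr C_0,\scr I$ are semiorthogonal. Let $\scr A$ be the subcategory they generate. The functor $\Qoppa|_{\scr I}$ has zero bilinear part, so it is exact, and it vanishes on generators by (c) and \eqref{eqn:kunneth}. Hence $\scr F(\scr C_0)\simeq\scr F(\scr A)$ by \ref{P3}. If $n$ is even, then $\scr A=\scr C$ by (d), and we are done.

Let $n$ be odd and put $N=N_c$. It remains to show that
\[
\ph\boxtimes\theta\colon(\Perf(X),\Qoppa^\cl_{\scr L})\to(\scr C/\scr A,p_!\Qoppa)
\]
is an isomorphism, where $p$ is the quotient functor. By (a)--(d), $\ph\boxtimes N$ is fully faithful and $\scr C=\langle\scr A,\Perf(X)\boxtimes N\rangle$. Thus $\ph\boxtimes N$ identifies $\Perf(X)$ with $\scr C/\scr A$. Since $P\boxtimes N$ has no nonzero maps to $\scr A$, we also have $p_!\Qoppa(P\boxtimes N)=\Qoppa(P\boxtimes N)$.

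Choose a surjection $\varepsilon\colon N\to\scr O_x$. It induces an isomorphism on $\map(N,\ph)$, so $P\boxtimes\varepsilon$ has cofiber in $\scr A$. Our functor is therefore an equivalence of underlying categories. Under \eqref{eqn:kunneth}, its effect on forms is multiplication by
\[
\varepsilon^*\theta\in\pi_0\map(N,N^{-1}[n])\simeq\Z.
\]
To see that this is a generator, take $X=\Spec\Z$ and $\scr L=\scr O$. The class is the image of the identity under
\[
\map(N,N)\xrightarrow{\varepsilon}\map(N,\scr O_x)\xrightarrow{\theta}\map(N,\D\scr O_x)\xrightarrow{\D\varepsilon}\map(N,\D N).
\]
All three maps are isomorphisms, the last one because $\D\scr A=\scr A$.
\end{proof}

Let $t$ denote the Poincar\'e object $\theta$ on $\P^1$. It vanishes at $\infty$.

\begin{corollary}\label{cor:main}
With $\scr F$, $X$, and $\scr L$ as above:
\begin{enumerate}
\item $t\colon\scr F^\cl_{\scr L}(X)\to\fib\bigl(\infty^*\colon\scr F^\cl_{\scr L[1]}(\P^1_X)\to\scr F^\cl_{\scr L[1]}(X)\bigr)$ is an isomorphism.
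\item $\scr F^\cl_{\scr L}(X)\to\scr F^\cl_{\scr L}(\P^2_X)$ is an isomorphism.
\item $\scr F^\cl_{\scr L}(X\times\ph)$ sends \eqref{eqn:blowup} to a cartesian square.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (i) and (ii) are the cases $Y=\P^1$ and $Y=\P^2$. The two maps $f$ are compatible retractions of the rows of \eqref{eqn:blowup}. So (iii) says that pullback along $B\to\P^n$ identifies the two cofibers of $f^*$. If $n$ is even, both vanish. If $n$ is odd, both are identified with $\scr F^\cl_{\scr L[-n]}(X)$ by $\theta$, and the pullback of $\theta$ is $\theta$.
\end{proof}

\section{Motivic spectra from periodic modules}\label{sec:KO}

We use the following universal property of $\MS_S$, which combines its definition with \cite[Proposition 2.2]{AHI}. Consider a symmetric monoidal functor from $\Sm_S$ to a stable presentably symmetric monoidal category. Suppose that it sends $\varnothing$ to $0$, sends Nisnevich squares and the squares $X\times\eqref{eqn:blowup}$ to pushouts, and makes $(\P^1,\infty)$ invertible. Then it extends uniquely to a symmetric monoidal left adjoint on $\MS_S$.

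For $E\in\MS_S$ and $X\in\Sm_S$, we write $E_n(X)=\map(\Sigma^\infty_{\P^1}X_+,\Sigma^n_{\P^1}E)$ for the cohomology in weight $n$. These functors of $E$ preserve limits and colimits and are jointly conservative.

Let $\Sm_S^\dagger$ be the category of pairs $(X,\scr L)$ with $X\in\Sm_S$ and $\scr L\in\Pic^\dagger(X)$. A morphism $(X,\scr L)\to(X',\scr L')$ is a map $g$ with an isomorphism $g^*\scr L'\simeq\scr L$. The tensor product is $(X\times_SX',\scr L\boxtimes\scr L')$. By Construction~\ref{cst:forms} and \ref{P4}, the presheaf of spectra
\[
\GW\colon(X,\scr L)\mapsto\GW^\cl_{\scr L}(X)
\]
is an $\E_\infty$-algebra for Day convolution. The other terms of \ref{P4} give algebras over it, and $\K$ gives an algebra with $\mathrm C_2$-action. By \ref{P1}, $\GW^\q\to\GW$ is a map of modules.

\begin{definition}
A $\GW$-module $M$ is \emph{periodic} if the following hold for all $(X,\scr L)\in\Sm_S^\dagger$:
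\begin{enumerate}
\item $M(\ph,\scr L)$ vanishes on $\varnothing$, and it sends Nisnevich squares over $X$ and the squares $X\times\eqref{eqn:blowup}$ to cartesian squares.
\item Multiplication by $t$ identifies $M(X,\scr L)$ with the fiber of $\infty^*\colon M(\P^1_X,\scr L[1])\to M(X,\scr L[1])$.
\end{enumerate}
We write $\scr M_S$ for the category of periodic modules. It is closed under limits and colimits.
\end{definition}

\begin{proposition}
The modules $\GW$, $\GW^\q$, $\L$, $\K$, $\K^\hC$, and $\K^\tC$ are periodic.
\end{proposition}

\begin{proof}
For $\L$ and $\L^\q$, apply Proposition~\ref{prop:descent} and Corollary~\ref{cor:main}. On $\K$, the class $t$ acts as the Bott class $\beta=1-[\scr O(-1)]$, so the claim is standard. For the others, use closure under limits and colimits and the fiber sequences $\K_\hC\to\GW\to\L$ and $\K_\hC\to\GW^\q\to\L^\q$.
\end{proof}

\begin{construction}[The motivic spectrum $\KO$]\label{cst:KO}
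Let $[X,\scr L]$ be the free $\GW$-module on $(X,\scr L)$, so that $\map([X,\scr L],M)=M(X,\scr L)$. Periodic modules are the local objects for a set of maps that is stable under tensoring with every $[X,\scr L]$. Hence $\scr M_S$ is a symmetric monoidal localization of the category of modules, and its unit is $\GW$.

For $\scr L\in\Pic^\dagger(S)$, put $M\langle\scr L\rangle=M\otimes[S,\scr L^{-1}]$. Then $M\langle\scr L\rangle(X,\scr L')=M(X,\scr L\otimes\scr L')$, and $\scr L\mapsto\GW\langle\scr L\rangle$ is symmetric monoidal. By condition (ii), $t$ identifies the image of $(\P^1,\infty)$ in $\scr M_S$ with the invertible object $\GW\langle\scr O[1]\rangle$. The functor $X\mapsto[X,\scr O]$ therefore induces an adjunction
\[
\Phi_S\colon\MS_S\rightleftarrows\scr M_S\,\colon R_S
\]
with $\Phi_S$ symmetric monoidal, and
\begin{equation}\label{eqn:weights}
(R_SM)_n(X)=M(X,\scr O[n]).
\end{equation}
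So $R_S$ is lax symmetric monoidal and preserves limits and colimits. We define
\[
\KO_{S,\scr L}=R_S(\GW\langle\scr L\rangle),\qquad\KW_{S,\scr L}=R_S(\L\langle\scr L\rangle),\qquad\KO^\q_S=R_S(\GW^\q).
\]
We omit $\scr L$ when it is $\scr O$. Then $\KO_S$ and $\KW_S$ are $\E_\infty$-rings, and we put $\KO=\KO_{\Spec\Z}$.

A map $f\colon S'\to S$ induces a symmetric monoidal left adjoint $f^*\colon\scr M_S\to\scr M_{S'}$ sending $[X,\scr L]$ to $[X_{S'},\scr L]$, and $\Phi_S$ is natural in $S$. This gives base change maps $f^*\KO_{S,\scr L}\to\KO_{S',f^*\scr L}$. If $f$ is smooth, then $f^*$ is restriction on both sides and so commutes with $R$.
\end{construction}

\begin{remark}\label{rmk:KGL}
Replace $(\Sm_S^\dagger,\GW,t)$ by $(\Sm_S,\K,\beta)$ in this construction. We obtain a category $\scr M_S^\K$, and the image of its unit in $\MS_S$ is the usual $\E_\infty$-ring $\KGL$ \cite[\S5.2]{AI}. Forgetting twists and forms induces a symmetric monoidal left adjoint $\scr M_S\to\scr M^\K_S$ under $\MS_S$, whose right adjoint sends $\K$ to $\K$. Hence $R_S(\K)=\KGL$.
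\end{remark}

\section{Group completion and base change}\label{sec:BC}

In this section we use three results from the literature.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} (Group completion) Let $A$ be an animated ring. Let $\Qoppa$ be a Poincar\'e structure on $\Perf(A)$ that is connective on $\Vect(A)$ and whose duality preserves $\Vect(A)$. Then $\Omega^\infty\GW(\Perf(A),\Qoppa)$ is the group completion of the anima of Poincar\'e objects lying in $\Vect(A)$ \cite[Corollary 8.1.2]{HS}. The additive and Karoubi-localizing versions of $\Omega^\infty\GW$ agree here \cite{IV}.
\item\label{B2} (Mathew's criterion) Suppose that a functor from animated rings to anima preserves filtered colimits, sends henselian surjections to $\pi_0$-surjections, and preserves fiber products of pairs of henselian surjections. Then it is left Kan extended from smooth $\Z$-algebras \cite[Proposition A.0.1]{EHKSY}. The functor $\Omega^\infty\K=\Vect^\gp$ is also left Kan extended from smooth $\Z$-algebras \cite[Appendix A]{EHKSY}.
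\item\label{B3} (Bass delooping) For a derived scheme $S$, the functor $\Omega^\infty$ from $\MS_S$ to $\P^1$-spectra in pointed sheaves is fully faithful \cite[Corollary 4.13]{AHI}. This is stated there for Zariski sheaves, and the Nisnevich version follows by restricting to full subcategories.
\end{enumerate}

For $m\geq0$ and $*\in\{\q,\cl\}$, let $\Vect^*_m(A)$ be the anima of pairs $(V,\varphi)$, where $V\in\Vect(A)$ and $\varphi\in\Omega^\infty\Qoppa^*_{\scr O[2m]}(V[m])$ is nondegenerate.

\begin{proposition}\label{prop:affine}
Let $m\geq0$.
\begin{enumerate}
\item We have $\Omega^\infty\GW^*_{\scr O[2m]}(A)=\Vect^*_m(A)^\gp$ for $*\in\{\q,\cl\}$.
\item If $m\geq1$, the map $\pi_i\GW^\q_{\scr O[2m]}(A)\to\pi_i\GW^\cl_{\scr O[2m]}(A)$ is bijective for $0\leq i<m-1$ and surjective for $i=m-1$.
\item The functor $\Omega^\infty\GW^\cl_{\scr O[2m]}$ on animated rings is left Kan extended from smooth $\Z$-algebras.
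\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\in\Vect(A)$. The spectrum $\Qoppa^\q_{\scr O[2m]}(V[m])$ is connective, being the homotopy orbits of an action on $\map(V\otimes V,A)$. The functor $C_{\scr L}=\cofib(\Qoppa^\q_{\scr L}\to\Qoppa^\cl_{\scr L})$ is exact, so
\[
C_{\scr O[2m]}(V[m])=C_{\scr O}(V)[m].
\]
This is $m$-connective, since $C_{\scr O}(V)$ is the cofiber of a map of connective spectra. Hence $Q(V)=\Qoppa^\cl_{\scr O[2m]}(V[m])$ is connective too, and \ref{B1} gives (i).

The same estimate shows that the fibers of $\Vect^\q_m(A)\to\Vect^\cl_m(A)$ are $(m-1)$-connective. Group completion preserves this property, which proves (ii).

For (iii), we check the hypotheses of \ref{B2} for $\Vect^\cl_m$. The functor $\Vect$ satisfies all three, by lifting of idempotents and Milnor patching \cite[\S16.2]{SAG}. The $A$-module $Q(V)$ is connective, and $Q(V\otimes_AA')=Q(V)\otimes_AA'$. So $\Omega^\infty Q(V\otimes_A\ph)$ also satisfies all three. Finally, nondegeneracy is detected at a finite stage of a filtered colimit, and modulo a henselian ideal. Thus $\Vect^\cl_m$ is left Kan extended from smooth algebras. This Kan extension is computed by sifted colimits, which commute with group completion.
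\end{proof}

\begin{lemma}\label{lem:Bass}
Let $f\colon S'\to S$ be a map of affine spaces and let $\alpha\colon f^*E\to E'$ be a map in $\MS_{S'}$. Suppose that $f^*\Omega^\infty E_{4m}\to\Omega^\infty E'_{4m}$ is an isomorphism of Nisnevich sheaves for all $m\geq0$. Then $\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
Inverting $\P^1$ is the same as inverting $T=(\P^1)^{\wedge4}$. So by \ref{B3}, the functor $U\colon E\mapsto(\Omega^\infty E_{4m})_{m\geq0}$ embeds $\MS_S$ fully faithfully into symmetric $T$-spectra in pointed sheaves, with no $\Omega$-spectrum condition imposed \cite[\S1]{AI}. On such spectra, $f^*$ and $f_*$ are computed termwise, and $U$ commutes with $f_*$. For $G\in\MS_{S'}$, we get
\[
\Map(E',G)=\Map(UE',UG)=\Map(f^*UE,UG)=\Map(UE,Uf_*G)=\Map(f^*E,G).\qedhere
\]
\end{proof}

\begin{theorem}[Base change]\label{thm:BC}
For every $f\colon S'\to S$ and every $\scr L\in\Pic^\dagger(S)$, the map $f^*\KO_{S,\scr L}\to\KO_{S',f^*\scr L}$ is an isomorphism.
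\end{theorem}

\begin{proof}
Working Nisnevich-locally, we may take $S$ and $S'$ affine and $\scr L=\scr O[n]$. Since $\KO_{S,\scr O[n]}=\Sigma^n_{\P^1}\KO_S$, we may take $n=0$. By two-out-of-three, we may take $S=\Spec\Z$. The pullback of a sheaf is then the sheafification of its left Kan extension from smooth $\Z$-algebras. Now apply Proposition~\ref{prop:affine}(iii) and Lemma~\ref{lem:Bass}.
\end{proof}

\section{Thom isomorphisms and orientations}\label{sec:Thom}

In this section, $S$ ranges over smooth affine $\Z$-schemes.

Both $\Sigma^\xi$ and the multiplication on Thom spectra are defined through the symmetric monoidal structure on $\Th(\scr E)=\P(\scr E\oplus\scr O)/\P(\scr E)$, so we recall the form of that structure. Let $\scr V_S$ be the category of smooth proper $S$-schemes $Y$ equipped with a relative strict normal crossings divisor $\partial Y$ \cite[\S2]{AHI}, a bundle $\scr E\in\Vect(S)$, and an isomorphism $Y-\partial Y\simeq\V(\scr E)$. Its morphisms are the maps of pairs that restrict to linear isomorphisms of the interiors. It is a symmetric monoidal $1$-category, and the functors $Y\mapsto\scr E$ and $Y\mapsto Y/\partial Y\in\MS_S$ are symmetric monoidal.

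In \cite[\S3]{AHI}, the monoidal structure on $\Th$ is given by a coherent system of zigzags of blowups
\[
\textstyle\prod_i\P(\scr E_i\oplus\scr O)\leftarrow\mathbb B((\scr E_i)_i)\to\P(\bigoplus_i\scr E_i\oplus\scr O),
\]
natural in $S$. Each pair in this system is a product of the schemes $\mathbb B$, and each map is the evident linear isomorphism on interiors. The system therefore lies in $\scr V_S$. Let $\Psi$ be a symmetric monoidal functor on $\scr V_S$ that inverts the maps inverted by $Y\mapsto Y/\partial Y$. Then the system makes $\scr E\mapsto\Psi(\P(\scr E\oplus\scr O))$ symmetric monoidal, functorially in $\Psi$. For $\Psi(Y)=Y/\partial Y$ the result is $\Th$. If $\Psi$ factors through $\Vect(S)$, the result is the given functor on $\Vect(S)$.

\begin{proposition}[Thom isomorphism]\label{prop:Thom}
There is an isomorphism $\Phi_S\Th(\xi)\simeq\GW\langle\sdet\xi\rangle$ of symmetric monoidal functors $\Omega^\infty\K(S)\to\scr M_S$, natural in $S$.
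\end{proposition}

\begin{proof}
For $Y\in\scr V_S$, consider the $\sdet\scr E$-valued Poincar\'e objects $P$ on $Y$ equipped with a map $\scr O_Y\to P$ that is isomorphic to $\scr O_Y\to e_*\scr O$. They form a lax symmetric monoidal functor of $Y$, natural in $S$. The quotient $e_*\scr O$ of $\scr O_Y$ has no nontrivial automorphisms, so this functor takes values in sets by Construction~\ref{cst:theta}. The equalities noted there thus make $(e_*\scr O,\theta_{\scr E})$ a natural symmetric monoidal family, with no higher coherences to check.

This family is a monoidal transformation $Y_+\to\Pn(\Perf(\ph),\Qoppa^\cl_{\sdet\scr E})$ of pointed presheaves on $\Sm_S$. The zero object spans a contractible component of $\Pn$, and $e_*\scr O$ vanishes on $\partial Y$. So the transformation factors uniquely through $Y/\partial Y$. Composing with $\Pn\to\Omega^\infty\GW$ and taking adjoints, we obtain a symmetric monoidal functor
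\[
\Psi\colon\scr V_S\to\mathrm{Fun}(\Delta^1,\scr M_S),\qquad Y\mapsto\bigl(\Phi_S(Y/\partial Y)\to\GW\langle\sdet\scr E\rangle\bigr).
\]
By the discussion above, it induces a monoidal transformation $\Phi_S\Th(\scr E)\to\GW\langle\sdet\scr E\rangle$ on $\Vect(S)$.

For $\scr E=\scr O$, this map is $t$, which is invertible in $\scr M_S$. It is then invertible for free $\scr E$ by monoidality, and for all $\scr E$ by Zariski descent. Both functors take values in invertible objects, so the isomorphism extends uniquely to $\Vect(S)^\gp=\Omega^\infty\K(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(i)]
As $\Th(\xi)$ is invertible, we have $R_S\Phi_S\Th(\xi)=\Sigma^\xi\KO_S$. Proposition~\ref{prop:Thom} thus gives natural isomorphisms
\begin{equation}\label{eqn:Thom}
\Sigma^\xi\KO_S\simeq\KO_{S,\sdet\xi}.
\end{equation}
By Theorem~\ref{thm:BC}, both sides are natural transformations $\Omega^\infty\K\to\MS^\simeq$ of functors on all animated rings. Their source is left Kan extended from smooth $\Z$-algebras by \ref{B2}. So \eqref{eqn:Thom} extends uniquely to all affine spaces, and by descent to all spaces. Taking global sections and using \eqref{eqn:weights} gives the formula in (i). The description of weights $2$ and $4$ follows from \eqref{eqn:decalage}.
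\end{proof}

Let $G\to\Omega^\infty\K$, $g\mapsto\xi_g$, be a map of presheaves of $\E_\infty$-groups. Its Thom spectrum is the colimit in $\MS_\Z$ of the spectra $\Th_S(\xi_g)$, taken over all $S$ and all $g\in G(S)$. If $E\in\mathrm{CAlg}(\MS_\Z)$, a family of maps $\Th(\xi_g)\to E$ in $\MS_S$, natural in $S$ and symmetric monoidal in $g$, defines an $\E_\infty$-map from this Thom spectrum to $E$ \cite[\S16]{BH}, \cite[\S7]{AHI}.

The spectrum $\MGL$ comes from the classes $\xi$ of rank $0$. The spectrum $\MML$ comes from the triples $(\xi,N,\det\xi\simeq N^2)$ with $\xi$ of rank $0$ and $N\in\Pic(S)$. The spectrum $\MSL$ comes from such triples with $N$ trivialized.

\begin{proof}[Proof of Theorem~\ref{thm:intro}(iv)]
A line bundle $N$ carries the tautological form $\Sym^2N\simeq N^2$. This gives maps $\nu_N\colon\GW\to\GW\langle N^2\rangle$, natural in $S$ and symmetric monoidal in $N$. They are isomorphisms because $N$ is invertible. For a metalinear triple, the composite
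\[
\Phi_S\Th(\xi)\simeq\GW\langle\det\xi\rangle\simeq\GW\langle N^2\rangle\xrightarrow{\nu_N^{-1}}\GW
\]
is adjoint to a map $\Th(\xi)\to\KO_S$. These maps define the $\E_\infty$-map $\MML\to\KO$.

Now apply the functor $\scr M_S\to\scr M^\K_S$ of Remark~\ref{rmk:KGL}, which sends every $\GW\langle\scr L\rangle$ to $\K$. The isomorphism of Proposition~\ref{prop:Thom} becomes the one given by the Koszul classes $[e_*\scr O]$. Its adjoints $\kappa_\xi\colon\Th(\xi)\to\KGL$ define the orientation $\MGL\to\KGL$. The map $\nu_N$ becomes multiplication by $[N]$. So $\MML\to\KO\to\KGL$ is defined by the monoidal family $[N]^{-1}\kappa_\xi$. This family is defined on all pairs $(\xi,N)$, whose Thom spectrum is $\MGL\otimes\Sigma^\infty_{\P^1}\Pic_+$, and it restricts to $\kappa_\xi$ when $N$ is trivialized. This gives the diagram in (iv).
\end{proof}

\begin{remark}[The twist is necessary]\label{rmk:twist}
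No map $\MML\to\KO$ makes the composite $\MML\to\KO\to\KGL$ homotopic to $\MML\to\MGL\to\KGL$. To see this, give $\scr O(2)$ on $\P^2_\Z$ the square root $\scr O(1)$, and consider its Euler class
\[
\Sigma^\infty_{\P^1}\P^2_+\to\Th_{\P^2}(\scr O(2))\to\Sigma_{\P^1}\MML.
\]
Write $\K_0(\P^2)=\Z[z]/z^3$ with $z=1-[\scr O(1)]$. Through $\MGL$, the Euler class maps to $y=1-[\scr O(2)]$, and $y+y^\vee=-4z^2\neq0$. But every class $w$ coming from $\pi_0\GW^\cl_{\scr O[1]}(\P^2)$ satisfies $w+w^\vee=0$. Another orientation of $\KGL$ would replace $y$ by $y+ky^2$ for some $k\in\Z$, and the sum by $4(2k-1)z^2$, which is again nonzero.

This is the familiar difference between the Todd and $\widehat A$ classes. It disappears on $\MSL$, in agreement with the $\A^1$-invariant square discussed by Shin \cite{Shin}.
\end{remark}

\section{The two fracture squares}\label{sec:fracture}

Let $\alpha\colon I\to E$ be a map from an invertible module to a motivic $\E_\infty$-ring, and let $M$ be an $E$-module. Multiplication by $\alpha$ makes the $I^{\otimes m}\otimes_EM$, for $m\in\Z$, into a tower. Its colimit is $M[\alpha^{-1}]$ and its limit is the fiber of $M\to M^\wedge_\alpha$ \cite[\S12]{BH}.

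The Hopf map $\eta$ is a desuspension of the boundary map of the cofiber sequence $\P^1\to\P^2\to(\P^1)^{\otimes2}$ \cite[Proposition 3.6]{sphere}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}(ii)]
Let $\scr L\in\Pic^\dagger(S)$. Twisting the square \ref{P4} by $\scr L$ and applying $R_S$ gives a cartesian square
\[
\begin{tikzcd}
\KO_{S,\scr L}\ar{r}\ar{d}&\KGL^\hC\ar{d}\\
\KW_{S,\scr L}\ar{r}&\KGL^\tC\rlap,
\end{tikzcd}
\]
where $\mathrm C_2$ acts by $\scr L$-duality. For $\scr L=\scr O$, it is a square of $\E_\infty$-rings.

The cofiber of $\eta$ is a desuspension of the pointed $\P^2$. So $\eta$ acts invertibly on the lower row, by Corollary~\ref{cor:main}(ii). On the other hand, the Bott class on $\P^1$ extends to $\P^2$. Hence $\eta\beta=0$, and so $\eta=0$, in $\KGL$. It follows that $\KGL^\hC$ is $\eta$-complete and that $\KGL_\hC[\eta^{-1}]=0$.

The vertical maps have fiber $\KGL_\hC$, so they are $\eta$-periodizations. The upper map has $\eta$-periodic fiber and $\eta$-complete target, so it is the $\eta$-completion. Inverting $\eta$ in Theorem~\ref{thm:BC} and in \eqref{eqn:Thom} shows that $\KW$ represents $\L^\cl$ in the sense of (i). The corresponding property of $\KGL$ is known \cite{AI,AHI}.
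\end{proof}

\begin{construction}[The Bott element]
The functor $C'_{\scr L}=\cofib(\Qoppa^\cl_{\scr L}\to\Qoppa^\s_{\scr L})$ is exact, so
\begin{equation}\label{eqn:shift}
C'_{\scr L[-4m]}(P[-2m])=C'_{\scr L}(P)[-2m].
\end{equation}
Over $\Z$, the spectrum $C'_{\scr O}(\Z)=\cofib(\Z\to\Z^\hC)$ lies in negative degrees. By \eqref{eqn:shift}, the symmetric pairing $\Z[-2]\otimes\Z[-2]\simeq\Z[-4]$ therefore comes from a unique classical form. Let $b$ be the resulting Poincar\'e object. Its class in $\GW^\cl_{\scr O[-4]}(\Z)$ is a map $(\P^1)^{\otimes4}\to\KO$. Its image in $\KGL$ is the class $1\in\K_0(\Z)$ placed in weight $-4$, which is $\beta^4$. We denote this lift by $\beta^4$ as well.

Multiplication by $b$ has underlying functor $P\mapsto P[-2]$. A Poincar\'e functor that is an equivalence of categories induces isomorphisms of the associated quadratic and symmetric structures. So $b$ acts invertibly on these.
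\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:intro}(iii)]
An inverse of $\beta^4$ would be a class of rank $1$ in $\pi_0\GW^\cl_{\scr O[4]}(\Z)$. By \eqref{eqn:decalage} and Proposition~\ref{prop:affine}(i), this group is generated by unimodular quadratic lattices. These have even rank, since their bilinear forms are alternating modulo $2$. So $\beta^4$ is not a unit.

Since $\beta^4$ acts invertibly on $\KO^\q_S$, there is a map
\[
\KO^\q_S=\lim_m\Sigma^{4m}_{\P^1}\KO^\q_S\to\lim_m\Sigma^{4m}_{\P^1}\KO_S=\fib(\KO_S\to(\KO_S)^\wedge_\beta).
\]
To show that it is an isomorphism, we may take $S$ affine. In weight $4k$ and on an affine $X\in\Sm_S$, it is the limit of the maps $\GW^\q_{\scr O[4k+4m]}(X)\to\GW^\cl_{\scr O[4k+4m]}(X)$. For each $i\geq0$, these are bijective on $\pi_i$ for large $m$, by Proposition~\ref{prop:affine}(ii). By the Milnor sequence, the limit is an isomorphism on $\Omega^\infty$. Lemma~\ref{lem:Bass}, with $f$ the identity, finishes the argument.

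Now let $S$ be bounded, let $X\in\Sm_S$, and let $\scr L=\scr O[n]$. The colimit of the Poincar\'e categories $(\Perf(X),\Qoppa^\cl_{\scr L[-4m]})$ along $b$ is $\Perf(X)$ with the structure
\[
P\mapsto\colim_m\Qoppa^\cl_{\scr L[-4m]}(P[-2m]).
\]
This maps to the analogous colimit of symmetric structures, which is $\Qoppa^\s_{\scr L}(P)$. By \eqref{eqn:shift}, the cofiber is $\colim_mC'_{\scr L}(P)[-2m]$. As $X$ is bounded and qcqs, the spectra $\Qoppa^\cl_{\scr L}(P)$ and $\Qoppa^\s_{\scr L}(P)$ are bounded above. Hence so is $C'_{\scr L}(P)$, and the cofiber vanishes. Since $\GW$ preserves filtered colimits, $\KO_S[\beta^{-1}]$ represents $\GW^\s$.

Finally, $(\KO_S)^\wedge_\beta[\beta^{-1}]$ is the cofiber of $\KO^\q_S\to\KO_S[\beta^{-1}]$. It represents $\GW^\s/\GW^\q$, which is $\L^\s/\L^\q$ by \ref{P4}.
\end{proof}

\section{Quadratic refinements and \texorpdfstring{$\A^1$}{A1}-localization}\label{sec:A1}

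For a presheaf of spectra $F$, we have $(\LA F)(X)=\lvert F(X\times\Delta^\bullet)\rvert$, where $\Delta^\bullet$ is the algebraic cosimplicial simplex. This operation is exact and lax symmetric monoidal, and it preserves Nisnevich sheaves. The $\A^1$-localization of a motivic spectrum is obtained by applying it in each weight.

\begin{lemma}[The unit has a quadratic refinement]\label{lem:unit}
There is a class $u\in\pi_0(\LA\GW^\q_{\scr O})(\Z)$ whose image in $\pi_0(\LA\GW^\cl_{\scr O})(\Z)$ is $1$.
\end{lemma}

\begin{proof}
Let $J$ be the complement of the diagonal in $\P^1\times\P^1$. It is affine, and it is a Zariski-locally trivial $\A^1$-bundle over $\P^1$; this is Jouanolou's device \cite{Jou}. For $*\in\{\q,\cl\}$, consider the maps
\[
(\LA\GW^*_{\scr O})(\Z)\xrightarrow{\ t\boxtimes t\ }(\LA\GW^*_{\scr O[2]})(\P^1\times\P^1)\longrightarrow(\LA\GW^*_{\scr O[2]})(J\times J).
\]
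The second is an isomorphism, by Zariski descent and $\A^1$-invariance. The first is split injective, by periodicity and the splitting of $\infty^*$. The composite therefore has a retraction $\rho$, which is compatible with $\GW^\q\to\GW^\cl$.

Since $J\times J$ is affine, Proposition~\ref{prop:affine}(ii) with $m=1$ shows that the pullback of $t\boxtimes t$ lifts to a class $v\in\pi_0\GW^\q_{\scr O[2]}(J\times J)$. Then $u=\rho(v)$ maps to $\rho(t\boxtimes t)=1$.
\end{proof}

\begin{proposition}\label{prop:A1}
For every space $X$ and every $\scr L\in\Pic^\dagger(X)$, the map $(\LA\GW^\cl_{\scr L})(X)\to(\LA\GW^\s_{\scr L})(X)$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $\Qoppa^\cl_{\scr L}\to\Qoppa^\s_{\scr L}$ is linear over $\Qoppa^\cl_{\scr O}$. By \ref{P1}, there are compatible pairings $\GW^\q_{\scr O}\otimes\GW^*_{\scr L}\to\GW^\q_{\scr L}$ for $*\in\{\cl,\s\}$, lifting the action of $\GW^\cl_{\scr O}$. We obtain a commutative diagram
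\[
\begin{tikzcd}
\LA\GW^\cl_{\scr L}\ar{r}{u}\ar{d}&\LA\GW^\q_{\scr L}\ar{r}\ar[equal]{d}&\LA\GW^\cl_{\scr L}\ar{d}\\
\LA\GW^\s_{\scr L}\ar{r}{u}&\LA\GW^\q_{\scr L}\ar{r}&\LA\GW^\s_{\scr L}\rlap.
\end{tikzcd}
\]
Both rows compose to the identity by Lemma~\ref{lem:unit}. So our map is a retract of an isomorphism.
\end{proof}

To compare with \cite{CHN}, we use the following facts from that paper. The theory $\GW^\s$ is $\A^1$-invariant on regular noetherian schemes of finite Krull dimension \cite[Theorem 6.3.1]{CHN}. The spectrum $\KQ$ over $\Z$ has terms $\GW^\s_{\scr O[n]}$. Its bonding maps come from the projective line formula, that is, from a $\Perf(X)$-linear identification, defined over $\Z$, of the quotient of $(\Perf(\P^1_X),\Qoppa^\s_{\scr O[n+1]})$ by $\Perf(X)$ with $(\Perf(X),\Qoppa^\s_{\scr O[n]})$. Over other schemes, $\KQ$ is pulled back from $\Z$ among $\A^1$-invariant spectra \cite[Definition 8.1.1, Proposition 8.2.2]{CHN}. The same pullback defines it over any space.

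\begin{proof}[Proof of Theorem~\ref{thm:intro}(v)]
By \eqref{eqn:weights} and Proposition~\ref{prop:A1}, $\LA\KO_S$ represents $\LA\GW^\s$.

Let $S$ be regular of finite Krull dimension. By (iii), $\KO_S[\beta^{-1}]$ represents $\GW^\s$. It is thus $\A^1$-invariant, as this can be checked on affines. By Proposition~\ref{prop:A1}, the map $\KO_S\to\KO_S[\beta^{-1}]$ is then the $\A^1$-localization.

In particular, over $\Z$ the spectra $\LA\KO$ and $\KQ$ have the same terms. The bonding maps of $\LA\KO$ are given by $\ph\boxtimes t$, which also identifies $\Perf(X)$ with the above quotient. The two identifications differ by an invertible Poincar\'e object of $(\Perf(\Z),\Qoppa^\s_{\scr O})$, that is, by a form $\langle\pm1\rangle$. Multiplying the $n$th term by the $n$th power of this form gives $\LA\KO\simeq\KQ$ over $\Z$. Since pullback preserves $\A^1$-equivalences, the same holds over every $S$.
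\end{proof}

\end{document}
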